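\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\mathcal{E}\mathit{nd}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfK}{\mathsf K}
\newcommand{\bbC}{\mathbb C}
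\newcommand{\bbP}{\mathbb P}
\newcommand{\rh}{\mathrm{e}}

\title{Phantoms on Rational Surfaces without General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the blow-up of the projective plane in any set of at least $10^6$ points not lying on a cubic carries a non-full exceptional collection of maximal length, and hence a phantom. We also show that Krah's collection on the blow-up in $10$ points needs only one general point: the other nine can be any points of a smooth cubic, possibly infinitely near, subject to one necessary torsion condition. Both results hold in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of arbitrary characteristic. A \emph{phantom} on a smooth projective variety $X$ is a nonzero admissible subcategory $\mcA\subseteq\sfD^b(X)$ with $\sfK_0(\mcA)=0$. Krah \cite[Thm.~1.1]{Kra} found one on the blow-up of $\bbP^2_\bbC$ in $10$ points in general position, as the orthogonal complement of an exceptional collection of maximal length. For large sets of points we replace general position by a single condition.

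\begin{theorem}\label{thm:main}
Let $Z\subseteq\bbP^2$ be any set of $n\geq10^6$ distinct points which is not contained in a cubic curve, and let $X$ be the blow-up of $\bbP^2$ in $Z$. Then $X$ carries an exceptional collection of vector bundles of maximal length $n+3$ which is not full. In particular, $\sfD^b(X)$ contains a phantom.
\end{theorem}

Here and below, conics and cubics may be reducible or non-reduced. Nothing is assumed about the negative curves on $X$. For instance, all but six of the points may be collinear. Borisov--Kemboi \cite{BK} proved that very general points of a smooth complex cubic give no phantom, so Theorem~\ref{thm:main} identifies the optimal meaning of ``general position''.

\begin{corollary}\label{cor:optimal}
Let $k=\bbC$ and $n\geq10^6$. In the space of $n$-tuples of distinct points of $\bbP^2$, the tuples not lying on a cubic form the largest Zariski open subset over which every blow-up admits a phantom.
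\end{corollary}

The phantom in Theorem~\ref{thm:main} comes from ten suitably chosen points of $Z$. On their blow-up we construct a collection of four line bundles and nine bundles of rank $2$ (Theorem~\ref{thm:good}). It is exceptional even for some very special points, such as any six points not on a conic together with four general points on any line avoiding them. Krah's collection is not exceptional for such points, see Remark~\ref{rem:line}.

Our second result concerns Krah's collection itself.

\begin{theorem}\label{thm:cubic}
Let $p_1,\dots,p_9$ be arbitrary, not necessarily distinct, points of a smooth cubic $C\subseteq\bbP^2$. Let $Y$ be obtained by blowing them up successively on the strict transform of $C$, and let $X$ be the blow-up of $Y$ in a general point. Write $H$ for the pullback of a line and $E_1,\dots,E_{10}$ for the total transforms of the exceptional curves, and put $D_i=2K_X-E_i$ and $F=6K_X-H$. Then
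\begin{equation}\label{eq:krah}
(\mcO_X,\mcO_X(D_1),\dots,\mcO_X(D_{10}),\mcO_X(F),\mcO_X(2F))
\end{equation}
is an exceptional collection if and only if $N=\mcO_C(3)(-p_1-\dots-p_9)$ satisfies $N^{\otimes2}\not\cong\mcO_C$. In that case it is of maximal length and not full.
\end{theorem}

This contains \cite[Thm.~1.1]{Kra}. The proof does not use the cases of the SHGH Conjecture from \cite{CM,DJ} on which the original argument rests.

Since \cite{Kra}, phantoms have been found on the blow-up of $\bbP^2$ in $11$ points \cite{KKL,MXY25}, of the Hirzebruch surface $\mathbb F_2$ in $9$ points \cite{KKL}, and of $\mathbb F_m$ in $m+6$ points for $m\geq3$ \cite{HLSZ}. Ma--Xiong--Yang \cite{MXY26} found infinitely many non-equivalent phantoms on Krah's surface. These constructions use line bundles and general points. We share two ingredients with them: Krah's involution of the Picard lattice, which explains the numerics of our collection, and Kuznetsov's pseudoheight \cite{Kuz}. The proof of Theorem~\ref{thm:cubic} uses a degeneration to a ruled surface over the cubic, a technique applied to interpolation problems by Petrakiev \cite{Pet}.

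The statement one would like to have is that, for \emph{every} finite set $Z$, the blow-up admits a phantom if and only if $Z$ lies on no cubic. We fall short of this in two ways. First, we do not exclude phantoms at special configurations on a cubic; for smooth cubics see \cite[App.~B]{MXY25}. Second, although the constant $10^6$ is not optimized, our argument cannot lower it to $10$, see Remark~\ref{rem:five}.

\section{Exceptional Collections and Pseudoheight}
Let $X$ be obtained from $\bbP^2$ by $n$ blow-ups of points. A sequence $(G_1,\dots,G_m)$ in $\sfD^b(X)$ is an \emph{exceptional collection} if $\RHom(G_i,G_i)=k$ for all $i$ and $\RHom(G_j,G_i)=0$ for $i<j$. It gives a semiorthogonal decomposition
$$\sfD^b(X)=\langle\mcA,G_1,\dots,G_m\rangle,\qquad \mcA=\{G\mid\RHom(G_i,G)=0\text{ for all }i\},$$
and it is \emph{full} if $\mcA=0$. By Orlov's blow-up formula \cite{Orl}, $X$ has a full exceptional collection of length $n+3$, so $\sfK_0(X)\cong\mathbb Z^{n+3}$. We say that a collection is of \emph{maximal length} if $m=n+3$. In that case $\sfK_0(\mcA)=0$, so $\mcA$ is a phantom unless the collection is full.

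A divisor $D$ is \emph{acyclic} if $\RG(X,\mcO_X(D))=0$. If $D\cdot H\geq-2$, then $h^2(D)=h^0(K_X-D)=0$. Therefore
\begin{equation}\label{eq:acyclic}
\text{if $\chi(D)=0$ and $D\cdot H\geq-2$, then $D$ is acyclic if and only if it is not effective.}
\end{equation}
A \emph{root} is a class $D$ with $D^2=-2$ and $K_X\cdot D=0$. By Riemann--Roch, roots satisfy $\chi(D)=0$.

Put $\rh(G,G')=\inf\{i\mid\Ext^i(G,G')\neq0\}\in\mathbb Z\cup\{\infty\}$. The \emph{weight} of a chain $a_0<\dots<a_p$, $p\geq0$, in an exceptional collection is
$$\sum_{s=1}^{p}\bigl(\rh(G_{a_{s-1}},G_{a_s})-1\bigr)+\rh(G_{a_p},G_{a_0}\otimes\omega_X^{-1}).$$
We call the last summand the \emph{closing term}. The minimal weight is Kuznetsov's \emph{anticanonical pseudoheight}.

\begin{proposition}[{\cite[Lem.~4.5, Prop.~6.1]{Kuz}}]\label{prop:height}
If every chain in an exceptional collection on a smooth projective surface has weight at least $-1$, then the collection is not full.
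\end{proposition}

For a treatment over an arbitrary field see also \cite[\S\S2--3]{LZ}.

\section{Weak del Pezzo Surfaces}\label{sec:dp}
Let $S$ be the blow-up of $\bbP^2$ in $r\leq8$ distinct points, no four of which are collinear and no seven of which lie on a conic. We use the following facts from \cite{Dem}. The surface $S$ is a \emph{weak del Pezzo surface}, i.e.\ $-K_S$ is nef and big, and $h^0(-K_S)=10-r$. Every irreducible curve of negative self-intersection is a $(-1)$-curve or a $(-2)$-curve, and the $(-2)$-curves are the irreducible curves orthogonal to $K_S$. They are the strict transforms of
\begin{equation}\label{eq:types}
\begin{gathered}
\text{lines through three of the points, irreducible conics through six of them,}\\
\text{and irreducible cubics through eight of them which are singular at one of the eight.}
\end{gathered}
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:dp}
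Let $D\in\Pic(S)$ have nonnegative intersection with every $(-2)$-curve.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $D^2=K_S\cdot D=-1$, then $D$ is the class of a $(-1)$-curve.
\item If $D^2=0$ and $K_S\cdot D=-2$, then $h^0(D)=2$. Moreover, every irreducible component $\Gamma$ of a member of $|D|$ satisfies $D\cdot\Gamma=0$ and has arithmetic genus $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Riemann--Roch, $D$ is effective. Write $D=\Gamma+R$, where $\Gamma$ is irreducible with $K_S\cdot\Gamma=-1$ and $R$ is a sum of $(-2)$-curves. Then $\Gamma^2+\Gamma\cdot R=D^2-D\cdot R\leq-1$. So $\Gamma$ is a $(-1)$-curve and $\Gamma\cdot R=0$. Hence $R^2=0$, and $R=0$ by the Hodge index theorem.

(ii) Riemann--Roch gives $h^0(D)\geq2$. Suppose that $D\cdot\Gamma<0$ for a $(-1)$-curve $\Gamma$. Then $(D-\Gamma)^2\geq1$ and $-K_S\cdot(D-\Gamma)=1$, so $D-\Gamma=-K_S$ by the Hodge index theorem. This gives $D\cdot\Gamma=0$, a contradiction. Thus $D$ is nef, and it is orthogonal to every component $\Gamma$ of a member of $|D|$.

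The class $D$ is primitive, since $D=2D'$ would make $D'^2+K_S\cdot D'$ odd. By the Hodge index theorem the moving part of $|D|$ is a multiple of $D$, hence equals $D$. So $|D|$ is base point free and $D$ is pulled back from $\bbP^1$ along a fibration. Primitivity gives $h^0(D)=2$. Finally, either $\Gamma^2<0$ or $\Gamma\sim D$, and in both cases $\Gamma^2+K_S\cdot\Gamma<0$.
\end{proof}

\section{A Collection with Bundles of Rank Two}\label{sec:good}
In this section $X$ is the blow-up of $\bbP^2$ in ten distinct points $p_0,\dots,p_9$, with exceptional curves $E_0,\dots,E_9$. Define
\begin{gather*}
A_1=E_1-E_2,\qquad A_2=-H+E_1+E_3+E_5,\qquad A_3=H-E_2-E_4-E_6,\qquad A_4=0,\\
e_j=H-E_0-E_j\quad(j=2,4,6),\qquad e_j=E_j\quad(j=1,3,5,7,8,9),
\end{gather*}
and $(n_1,n_2,n_3,n_4)=(2,6,9,9)$. The classes $A_1,A_2,A_3$ are roots, and so are their differences
\begin{equation}\label{eq:differences}
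A_1-A_2=H-E_2-E_3-E_5,\quad A_3-A_1=H-E_1-E_4-E_6,\quad A_3-A_2=2H-\textstyle\sum_{l=1}^6E_l.
\end{equation}
We have $A_3\cdot e_j=0$ for all $j$. For $i=1,2$ we have $A_i\cdot e_j=-1$ if $j\leq n_i$, and $A_i\cdot e_j=0$ otherwise. It follows that the $26$ classes
$$R_{ij}=A_3+e_j-2A_i-K_X,\qquad 1\leq i\leq4,\quad1\leq j\leq n_i,$$
are roots.

\begin{definition}
The tuple $(p_0,\dots,p_9)$ is \emph{good} if the following open conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item The ten points do not lie on a cubic.
\item No six of $p_0,\dots,p_6$ lie on a conic, and no three of them are collinear, except possibly $p_0,p_3,p_4$ and $p_0,p_5,p_6$.
\item None of $p_7,p_8,p_9$ lies on a line joining $p_0$ to $p_2$, $p_4$ or $p_6$.
\item None of the classes $R_{ij}$ is effective.
\end{enumerate}
\end{definition}

For the rest of this section assume that the tuple is good. By \eqref{eq:acyclic} and \eqref{eq:differences},
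\begin{equation}\label{eq:vanishing}
-K_X,\quad R_{ij},\quad\text{and}\quad A_i-A_{i'}\ (i\neq i')\quad\text{are acyclic.}
\end{equation}
Each class $e_j$ contains a unique effective divisor, also denoted by $e_j$. Call $j$ \emph{special} if $j\in\{4,6\}$ and $p_0,p_{j-1},p_j$ are collinear. For special $j$ we have $e_j=\ell_j+e_{j-1}$, where $\ell_j$ is a $(-2)$-curve orthogonal to every $A_i$. For all other $j$, the divisor $e_j$ is a $(-1)$-curve. By (G2) and (G3), the $e_j$ are pairwise disjoint, apart from the inclusions $e_{j-1}\subseteq e_j$ for special $j$.

Let $T_j=\mcO_{e_j}(e_j)$. This is $\mcO_{\bbP^1}(-1)$ if $j$ is not special, and an extension of $\mcO_{\ell_j}(-1)$ by $T_{j-1}$ if $j$ is special. In both cases $\RG(T_j)=0$. The line bundle $\mcO_X(A_3)$ has degree $0$ on every component of $\bigcup_je_j$, so we can fix a trivialization of it on this curve. Then $T_j$ is a quotient of both $\mcO_X(A_3+e_j)$ and $\mcO_X(e_j)$, and we set
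$$V_j=\mcO_X(A_3+e_j)\times_{T_j}\mcO_X(e_j),\qquad B_j=V_j\otimes\omega_X^{-1}.$$
By construction there are exact sequences
\begin{gather}
0\to\mcO_X(A_3)\oplus\mcO_X(A_4)\to V_j\to T_j\to0,\label{eq:torsion}\\
0\to\mcO_X(A_i)\to V_j\to\mcO_X(A_3+e_j-A_i)\to0\qquad(i=3,4),\label{eq:sub}\\
0\to V_{j-1}\to V_j\to\mcO_{\ell_j}(-1)\to0\qquad(j\text{ special}).\label{eq:special}
\end{gather}
In particular, $V_j$ is a vector bundle of rank $2$. The reflection $v\mapsto v+2(v\cdot K_X)K_X$, which is the negative of Krah's involution, fixes each $A_i$ and sends $c_1(V_j)$ to $c_1(B_j)$.

\begin{lemma}\label{lem:sub}
An exact sequence \eqref{eq:sub} also exists if $i\in\{1,2\}$, $j\leq n_i$, and $j$ is not special.
\end{lemma}
\begin{proof}
Let $S$ be the blow-up of $\bbP^2$ in $p_0,\dots,p_6$. By (G2) it is a weak del Pezzo surface whose only $(-2)$-curves are the $\ell_m$ with $m$ special. The classes $\Gamma=e_j-A_i$ and $\Gamma'=A_3+e_j-A_i$ lie in $\Pic(S)$ and satisfy
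$$\Gamma^2=\Gamma'^2=K_S\cdot\Gamma=K_S\cdot\Gamma'=-1,\qquad\Gamma\cdot\Gamma'=0,\qquad\Gamma\cdot\ell_m=\Gamma'\cdot\ell_m=e_j\cdot\ell_m\geq0.$$
By Lemma~\ref{lem:dp} they are the classes of two disjoint $(-1)$-curves on $S$.

We have $T_j(-A_i)\cong\mcO_{e_j}$. By \eqref{eq:vanishing} and \eqref{eq:torsion}, its section $1$ lifts to a section $\sigma$ of $V_j(-A_i)\subseteq\mcO_X(\Gamma')\oplus\mcO_X(\Gamma)$. Both components of $\sigma$ map to $1$, so both are nonzero. They vanish only on the preimages of the two disjoint curves. Hence $\sigma$ vanishes nowhere, and its cokernel is the line bundle $\det(V_j(-A_i))=\mcO_X(A_3+e_j-2A_i)$.
\end{proof}

\begin{theorem}\label{thm:good}
If $(p_0,\dots,p_9)$ is good, then
\begin{equation}\label{eq:collection}
\bigl(B_1,B_2,\ \mcO_X(A_1),\ B_3,B_4,B_5,B_6,\ \mcO_X(A_2),\ B_7,B_8,B_9,\ \mcO_X(A_3),\ \mcO_X\bigr)
\end{equation}
is an exceptional collection of maximal length which is not full.
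\end{theorem}
\begin{proof}
Note that $B_j$ precedes $\mcO_X(A_i)$ exactly when $j\leq n_i$. The four line bundles are exceptional, and by \eqref{eq:vanishing} they are orthogonal to each other in both directions.

\emph{Two bundles of rank $2$.} Since $\RG(\mcO_{e_j})=k$, the divisor $-e_j$ is acyclic. Together with \eqref{eq:vanishing}, the sequence \eqref{eq:sub} for $i=3$ gives $\RHom(V_j,\mcO_X)=0$, and the one for $i=4$ gives $\RHom(V_j,\mcO_X(A_3))=0$. We also have $\RHom(\mcO_X(A_i),T_m)=\RG(T_m)=0$ for $i=3,4$. Using \eqref{eq:torsion} twice, and then the resolution $\mcO_X\to\mcO_X(e_j)$ of $T_j$, we obtain
$$\RHom(B_j,B_m)\cong\RHom(V_j,T_m)\cong\RHom(T_j,T_m)\cong\RG(T_m(-e_j)).$$
For $m=j$ this is $k$. It vanishes if $e_j$ and $e_m$ are disjoint. It also vanishes if $j$ is special and $m=j-1$, because $e_j\cdot e_{j-1}=0$. So each $B_j$ is exceptional, and
\begin{equation}\label{eq:BB}
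\RHom(B_j,B_m)=0\quad\text{for $j\neq m$, unless $(j,m)=(3,4)$ or $(5,6)$.}
\end{equation}

\emph{A bundle of rank $2$ and a line bundle.} By \eqref{eq:vanishing} and \eqref{eq:torsion}, the complex $\RHom(\mcO_X(A_i),V_j)$ is $k$ for $i=3,4$, and it is $\RG(T_j(-A_i))$ for $i=1,2$. For non-special $j$, the latter is $k$ if $j\leq n_i$ and $0$ otherwise. For special $j$ it is the same as for $j-1$, by \eqref{eq:special}. Serre duality now yields
\begin{equation}\label{eq:BA}
\RHom(B_j,\mcO_X(A_i))\cong\begin{cases}k[-2]&\text{if }j\leq n_i,\\0&\text{if }j>n_i.\end{cases}
\end{equation}
It remains to show that $\RG(B_j(-A_i))=0$ for $j\leq n_i$. Since $\ell_j$ is orthogonal to $A_i$ and $K_X$, the sequence \eqref{eq:special} reduces this to the case where $j$ is not special. Then \eqref{eq:sub} and Lemma~\ref{lem:sub} give an exact sequence
$$0\to\mcO_X(-K_X)\to B_j(-A_i)\to\mcO_X(R_{ij})\to0,$$
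whose outer terms are acyclic by \eqref{eq:vanishing}. Thus \eqref{eq:collection} is an exceptional collection, and it has length $13$.

\emph{The collection is not full.} Consider a chain of finite weight. None of its steps joins two line bundles. By \eqref{eq:BB}, at most one step joins two bundles of rank $2$, since a chain using both $(B_3,B_4)$ and $(B_5,B_6)$ would also use $(B_4,B_5)$. Let $u$ be the number of steps from a bundle of rank $2$ to a line bundle, and let $v$ be the number of steps from a line bundle to a bundle of rank $2$. By \eqref{eq:BA}, each of the $u$ steps contributes $1$ to the weight. As all objects are sheaves, every other step contributes at least $-1$, and the closing term $c$ is nonnegative. So the weight is at least $u-v-1+c$, which is at least $-1$ if $v\leq u$.

Otherwise $v=u+1$, and the chain starts at some $\mcO_X(A_i)$ with $i\leq2$ and ends at some $B_j$. By \eqref{eq:vanishing} and \eqref{eq:torsion},
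$$\Hom(B_j,\mcO_X(A_i)\otimes\omega_X^{-1})=\Hom(V_j,\mcO_X(A_i))=\Hom(T_j,\mcO_X(A_i))=0.$$
So $c\geq1$, and the weight is again at least $-1$. We conclude by Proposition~\ref{prop:height}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We first find good tuples in infinite sets.

\begin{proposition}\label{prop:infinite}
Every infinite set $W\subseteq\bbP^2(k)$ which is not contained in a cubic contains the ten points of a good tuple.
\end{proposition}
\begin{proof}
Goodness is an open condition and $W^{10}$ is dense in $\overline W{}^{10}$, so we may assume that $W$ is closed. Then $W$ contains an irreducible curve $C$. If $\deg C\leq3$, no nonzero form of degree $3-\deg C$ vanishes on $W\setminus C$.

\emph{Step 1: the points $p_0,\dots,p_7$.} Some of these points are \emph{fixed} in $W\setminus C$, and the others \emph{move} on $C$.
\begin{itemize}
\item If $\deg C=1$, fix six points $p_0,p_3,\dots,p_7$ not on a conic, and let $p_1,p_2$ move.
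\item If $\deg C=2$, fix three non-collinear points $p_5,p_6,p_7$, and let $p_0,\dots,p_4$ move.
\item If $\deg C=3$, fix $p_7$ and let $p_0,\dots,p_6$ move.
\item If $\deg C\geq4$, let all eight points move.
\end{itemize}
In each case, no cubic contains both $C$ and the fixed points.

In the first case the labelling matters. Since the six points lie on no conic, no four of them are collinear and any two collinear triples share exactly one point. No point belongs to three such triples, as that would require seven points. Hence there are at most four collinear triples, and their number determines their incidence pattern. We can therefore label the six points so that the index set of each collinear triple is one of
\begin{equation}\label{eq:triples}
\{0,3,4\},\qquad\{0,5,6\},\qquad\{3,6,7\},\qquad\{4,5,7\}.
\end{equation}

Consider a curve $\Gamma$ as in \eqref{eq:types}, through a prescribed set of three, six or eight of the points and, in the last case, with prescribed singular point. By our choices, $\Gamma\neq C$. Suppose that the prescribed set contains a moving point $p_m$ other than the singular point. This always holds for cubics, as at least two points move. By B\'ezout's theorem, $\Gamma$ is determined by the remaining prescribed points, which leaves only finitely many possibilities for $p_m\in\Gamma\cap C$. So no such $\Gamma$ exists if the moving points are general.

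Choose the moving points general, and let $S$ be the blow-up of $\bbP^2$ in $p_0,\dots,p_7$. The only curves of the types \eqref{eq:types} are then lines through triples in \eqref{eq:triples}. Hence (G2) holds and $S$ is a weak del Pezzo surface. Each triple in \eqref{eq:triples} contains exactly one of $3,5$, exactly one of $4,6$, and neither $1$ nor $2$. So every $(-2)$-curve on $S$ is orthogonal to all $A_i$.

Let $\widetilde C\subseteq S$ be the strict transform of $C$. If $\deg C\geq3$, then $\widetilde C$ has positive arithmetic genus, because only smooth points of $C$ were blown up. If $\deg C\leq2$, then $\widetilde C$ is a $(-1)$-curve of class $H-E_1-E_2$ or $2H-E_0-\dots-E_4$. In that case it is orthogonal to all $A_i$ and different from every $e_j$.

\emph{Step 2: the points $p_8,p_9$.} Choose these general on $C$. Then (G3) holds, because $C$ is not a line through $p_0$. We use the following observation. If no member of a linear system $|D|$ on $S$ contains $\widetilde C$, then restriction to $\widetilde C$ is injective on $H^0(S,\mcO_S(D))$, so no member passes through $h^0(D)$ general points of $\widetilde C$. For $D=-K_S$ this gives (G1).

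We turn to (G4). For special $j$ we have $R_{ij}\cdot\ell_j=-1$ and $R_{ij}-\ell_j=R_{i,j-1}$. So we may assume that $j$ is not special.

If $j\leq7$, then $R_{ij}=D-E_8-E_9$ with $D=A_3+e_j-2A_i-K_S\in\Pic(S)$. As $R_{ij}$ is a root, $D^2=0$ and $K_S\cdot D=-2$. For each $(-2)$-curve $\ell\subseteq S$ we have $D\cdot\ell=e_j\cdot\ell\geq0$, so Lemma~\ref{lem:dp}(ii) applies. Either $\widetilde C$ has positive arithmetic genus, or $D\cdot\widetilde C=e_j\cdot\widetilde C+1>0$. In both cases no member of the pencil $|D|$ contains $\widetilde C$. Thus $R_{ij}$ is not effective.

If $j\in\{8,9\}$, then $i\in\{3,4\}$ and $R_{ij}=D-E_m$, where $\{j,m\}=\{8,9\}$ and $D=-K_S\pm A_3$. By Lemma~\ref{lem:dp}(i), $D$ is the class of a $(-1)$-curve. This curve is not $\widetilde C$, since either $\widetilde C$ has positive arithmetic genus or $D\cdot\widetilde C=1$. Again $R_{ij}$ is not effective.
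\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an affine chart $\mathbb A^2$ containing $Z$. Goodness says that none of the following classes is effective: $42$ classes of lines, $7$ classes of conics, $-K_X$, and the $26$ classes $R_{ij}$. Each has $\chi=0$ and is of the form $dH-\sum m_lE_l$ with $1\leq d\leq7$ and $0\leq m_l\leq3$. For the $R_{ij}$ this is read off from
\begin{align*}
R_{4j}&=4H-2(E_2+E_4+E_6)-\Sigma+e_j,&R_{3j}&=2H-\Sigma+e_j,\\
R_{2j}&=R_{4j}+2(H-E_1-E_3-E_5),&R_{1j}&=R_{4j}-2E_1+2E_2,
\end{align*}
where $\Sigma=E_0+E_1+E_3+E_5+E_7+E_8+E_9$.

To such a class attach the square matrix of Taylor coefficients of order $<m_l$ at the points $p_l$ of the monomials of degree $\leq d$. For distinct points, its determinant is nonzero if and only if the class is not effective. In the coordinates of any one point, the determinant has degree at most $7+2\cdot6+3\cdot5=34$. For lines, conics and $-K_X$ the degree is at most $1$, $2$ and $3$ respectively. The determinant for $-K_X$ vanishes when two points coincide. The product $\Delta$ of all the determinants is therefore a polynomial on $(\mathbb A^2)^{10}$ which is nonzero exactly at the good tuples. Its degree in each point is at most
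$$42+7\cdot2+3+26\cdot34=943.$$

Let $I$ be the space of polynomials of degree $\leq943$ vanishing on $Z$, and let $W\supseteq Z$ be its zero locus in $\mathbb A^2$. If $W$ were finite, two general members of $I$ would have no common factor, and B\'ezout's theorem would give $n\leq943^2<10^6$. So $W$ is infinite, and by Proposition~\ref{prop:infinite} the polynomial $\Delta$ does not vanish identically on $W^{10}$. If $\Delta$ vanished on $Z^{10}$, the definition of $W$, applied to one factor at a time, would show that it vanishes on $W^{10}$. Hence $Z$ contains a good tuple.

Let $X'$ be the blow-up of this tuple and $\pi\colon X\to X'$ the blow-up of the remaining points, with exceptional curves $E'_1,\dots,E'_{n-10}$. Write \eqref{eq:collection} as $(G_1,\dots,G_{12},\mcO_{X'})$. The functor $\mathrm L\pi^*$ is fully faithful, and $\RHom(\mcO_X(-E'_l),\mathrm L\pi^*G)=\RHom(\mcO_{X'},G)$ for all $G\in\sfD^b(X')$. The divisors $-E'_l$ and $E'_l-E'_m$, $l\neq m$, are acyclic. It follows that
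$$(\pi^*G_1,\dots,\pi^*G_{12},\mcO_X(-E'_1),\dots,\mcO_X(-E'_{n-10}),\mcO_X)$$
is an exceptional collection of length $n+3$. Its right orthogonal contains the pullback of the right orthogonal of \eqref{eq:collection}, which is nonzero by Theorem~\ref{thm:good}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
By \cite[Thm.~3.1]{BK}, a smooth complex projective surface $X$ with a smooth anticanonical curve $C$ has no phantom if $\Pic(X)\to\Pic(C)$ is injective. This applies to the blow-up in $n$ very general points of any smooth cubic. The $n$-fold fibre power of the universal cubic is flat over $|\mcO_{\bbP^2}(3)|$, so the tuples on smooth cubics are dense in it. Hence every open set containing a tuple on a cubic also contains a tuple whose blow-up has no phantom. The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:line}
By the proof of Proposition~\ref{prop:infinite}, any six points not on a conic and four general points on any line avoiding them form a good tuple, when suitably ordered. For these points \eqref{eq:krah} is not exceptional. Indeed, the line gives a $(-3)$-curve $\Gamma$ with $-F\cdot\Gamma=-5$, so $\chi(-F-\Gamma)=4$ and $-F$ is effective.
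\end{remark}

\begin{remark}\label{rem:five}
The ten nodes of five general lines lie on no cubic. Any seven of them contain at least four collinear triples, so no ordering of them is good. We do not know whether their blow-up admits a phantom.
\end{remark}

\section{Proof of Theorem~\ref{thm:cubic}}
We use the notation of Theorem~\ref{thm:cubic} and identify $C$ with its strict transform in $Y$. Then $C\sim-K_Y$ and $N=\mcO_C(C)$ has degree $0$.

\begin{lemma}\label{lem:jets}
Assume that $N\not\cong\mcO_C$. Let $\varepsilon\in\{0,1\}$, and let $A$ be a divisor on $Y$ with $d=A\cdot C>\varepsilon$ and $h^0(A-C)=0$. Put $r=d-\varepsilon$. Then no member of $|A+2rC|$ has multiplicity $\geq2r+\varepsilon$ at a general point of $Y$.
\end{lemma}
\begin{proof}
Put $L=\mcO_Y(A+2rC)$. Since $d>0$, we can choose $x\in C$ such that the line bundle $M=L|_C\otimes N^{-r}(-dx)$ of degree $0$ satisfies $M^{\otimes2}\not\cong\mcO_C$.

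Let $\Gamma\subseteq Y$ be a smooth locally closed curve meeting $C$ transversally at $x$, and blow up $Y\times\Gamma$ along $C\times\{x\}$. The fibre over $x\in\Gamma$ becomes $Y\cup P$, where the exceptional divisor $P$ is ruled over $C$ and meets $Y$ along $C$. The direct image of $\mcO_P(1)=\mcO_P(-P)$ on $C$ is the conormal bundle $U=N^{-1}\oplus\mcO_C$. The strict transform of the graph of $\Gamma\hookrightarrow Y$ is a section of the family. It meets $P\setminus Y$ in a point $q$, given by a quotient $U\to k(x)$ which is nonzero on both summands.

The line bundle $L(-2rP)$ restricts to $\mcO_Y(A)$ on the component $Y$ and to $L|_C\otimes\mcO_P(2r)$ on $P$. By semicontinuity, it suffices to show that it has no nonzero section on $Y\cup P$ with multiplicity $\geq2r+\varepsilon$ at $q$. Sections vanishing on $P$ lie in $H^0(Y,\mcO_Y(A-C))=0$, so we only need to consider sections on $P$.

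Let $V=\ker(U\to k(x))$. Choose a local parameter $t$ at $x$ and a local basis $u,v$ of $U$ with $v(q)=0$. Then $tu,v$ is a local basis of $V$. A section $\sum_ia_iu^{2r-i}v^i$ has multiplicity $\geq2r+\varepsilon$ at $q$ if and only if $t^{2r+\varepsilon-i}$ divides $a_i$ for all $i$. As $\det V=N^{-1}(-x)$, the sections in question form the space
\begin{equation}\label{eq:sections}
H^0\bigl(C,\Sym^{2r}V\otimes L|_C(-\varepsilon x)\bigr)=H^0(C,Q\otimes M),\qquad Q=\Sym^{2r}V\otimes(\det V)^{-r}.
\end{equation}

Since $N\not\cong\mcO_C$, the two summands of $U$ are its only invertible subsheaves of degree $\geq0$. Neither is contained in $V$, so $V$ is stable of degree $-1$. For $\eta\in\Pic^0(C)$, a nonzero map $V\to V\otimes\eta$ is thus an isomorphism, which forces $\eta^{\otimes2}\cong\mcO_C$. So $\End(V)\otimes\eta$ has no cohomology unless $\eta$ is $2$-torsion. In particular, $\End(V)$ is semistable. By Atiyah's classification \cite{Ati}, a semistable bundle of degree $0$ on $C$ is a direct sum of iterated self-extensions of line bundles of degree $0$. Hence $\End(V)$ is an iterated extension of $2$-torsion line bundles. The same holds for $Q$, because it is a quotient bundle of degree $0$ of $V^{\otimes2r}\otimes(\det V)^{-r}\cong\End(V)^{\otimes r}$. As $M$ is not $2$-torsion, \eqref{eq:sections} vanishes.
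\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The collection \eqref{eq:krah} is exceptional if and only if the following classes are acyclic:
\begin{gather*}
-D_i=E_i-2K_X,\qquad D_i-F=H-E_i-4K_X,\qquad-F=H-6K_X,\\
D_i-2F=2H-E_i-10K_X,\qquad-2F=2H-12K_X,\qquad D_i-D_j=E_j-E_i\quad(i<j).
\end{gather*}
All of them have $\chi=0$, so by \eqref{eq:acyclic} we must decide whether one of them is effective. The class $E_j-E_i$ is not, because the only member of $|E_j|$ does not contain the strict transform of the $i$-th exceptional curve.

We have $-K_X=C-E_{10}$, so $-D_{10}=2C-E_{10}$. This class is effective if and only if $h^0(Y,2C)\geq2$. By the sequences
$$0\to\mcO_Y((m-1)C)\to\mcO_Y(mC)\to N^{\otimes m}\to0,\qquad m=1,2,$$
this happens exactly when $N^{\otimes2}\cong\mcO_C$. Assume from now on that $N^{\otimes2}\not\cong\mcO_C$.

The remaining classes are of the form $A+2rC-(2r+\varepsilon)E_{10}$ with $r=A\cdot C-\varepsilon>0$. Here either $\varepsilon=0$ and $A$ is one of $E_i$, $H-E_i$, $H$, $2H-E_i$, $2H$ with $i\leq9$, or $\varepsilon=1$ and $A$ is $H$ or $2H$. In each case $(A-C)\cdot H<0$, so Lemma~\ref{lem:jets} shows that the class is not effective. Thus \eqref{eq:krah} is exceptional.

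Suppose that the ten blown-up points are distinct points of $\bbP^2$. We then argue as in \cite[\S5]{Kra}. The difference of a later and an earlier divisor in \eqref{eq:krah} has negative degree or equals $E_i-E_j$, so it is not effective. Hence every chain has weight $\geq0$, and Proposition~\ref{prop:height} shows that the collection is not full.

In general, let $(p_1,\dots,p_9)\in C^9$ and the tenth point vary. This gives a smooth projective family of surfaces over an irreducible base, and the line bundles in \eqref{eq:krah} extend to it. Restrict to the open subset $T$ of the base over which they form an exceptional collection. The bundle $\mcO\oplus\bigoplus_i\mcO(E_i)\oplus\mcO(H)\oplus\mcO(2H)$ generates the derived category of each fibre. Its iterated left mutation through \eqref{eq:krah}, relative to $T$, is a perfect complex whose formation commutes with restriction to fibres. It vanishes on a fibre exactly when the collection is full there. The locus in $T$ where the collection is not full is therefore closed. It contains the dense subset where the points are distinct, so it is all of $T$.
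\end{proof}

\begin{corollary}
The right orthogonals of the collections in Theorems~\ref{thm:main}, \ref{thm:cubic} and~\ref{thm:good} are universal phantoms in the sense of \cite[Def.~1.9]{GO}.
\end{corollary}
\begin{proof}
Let $\mcA$ be the right orthogonal of one of these collections $(G_i)$, and let $X'$ be a smooth projective variety. Since $X$ has a full exceptional collection, $\sfK_0(X)\otimes\sfK_0(X')\to\sfK_0(X\times X')$ is surjective. The classes $[G_i]$ generate $\sfK_0(X)$, so the summands $\sfK_0(\langle G_i\rangle\boxtimes\sfD^b(X'))$ exhaust $\sfK_0(X\times X')$. Hence $\sfK_0(\mcA\boxtimes\sfD^b(X'))=0$.
\end{proof}

\begin{thebibliography}{MXY26}
\bibitem[Ati57]{Ati} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957).
\bibitem[BK24]{BK} L.~Borisov and K.~Kemboi, \emph{Non-existence of phantoms on some non-generic blowups of the projective plane}, arXiv:2405.01683.
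\bibitem[CM11]{CM} C.~Ciliberto and R.~Miranda, \emph{Homogeneous interpolation on ten points}, J. Algebraic Geom. \textbf{20} (2011).
\bibitem[Dem80]{Dem} M.~Demazure, \emph{Surfaces de Del Pezzo II--V}, S\'eminaire sur les Singularit\'es des Surfaces, Lecture Notes in Math. 777, Springer, 1980.
\bibitem[DJ07]{DJ} M.~Dumnicki and W.~Jarnicki, \emph{New effective bounds on the dimension of a linear system in $\bbP^2$}, J. Symbolic Comput. \textbf{42} (2007).
\bibitem[GO13]{GO} S.~Gorchinskiy and D.~Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES \textbf{117} (2013).
\bibitem[HLSZ26]{HLSZ} Z.~He, Y.-Z.~Liu, M.~Sheng and P.~Zhou, \emph{Phantom subcategories on blow-ups of Hirzebruch surfaces}, arXiv:2609.14694.
\bibitem[KKL+25]{KKL} K.~Kemboi, D.~Krashen, T.~Liu, Y.~Liu, E.~Mackall, S.~Makarova, A.~Perry, A.-A.~Robotis and S.~Venkatesh, \emph{A looming of phantoms}, arXiv:2511.05381.
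\bibitem[Kra24]{Kra} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), arXiv:2304.01269.
\bibitem[Kuz15]{Kuz} A.~Kuznetsov, \emph{Height of exceptional collections and Hochschild cohomology of quasiphantom categories}, J. Reine Angew. Math. \textbf{708} (2015).
\bibitem[LZ26]{LZ} X.~Lin and S.~Zhang, \emph{Functorial height and Orlov's rationality conjecture}, arXiv:2611.23707.
\bibitem[MXY25]{MXY25} S.~Ma, Y.~Xiong and S.~Yang, \emph{A new phantom on a rational surface}, arXiv:2511.07114.
\bibitem[MXY26]{MXY26} S.~Ma, Y.~Xiong and S.~Yang, \emph{Echoes of phantoms on rational surfaces}, arXiv:2608.11796.
\bibitem[Orl93]{Orl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993).
\bibitem[Pet14]{Pet} I.~Petrakiev, \emph{Homogeneous interpolation and some continued fractions}, Trans. Amer. Math. Soc. Ser.~B \textbf{1} (2014).
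\end{thebibliography}

\end{document}
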